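\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bdry}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\baselineskip 14pt

\title{A note on the concordance of non-fibered knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose a connected sum of hyperbolic knots is ribbon, and each summand is $\Q$--anisotropic with residually torsion-free nilpotent commutator subgroup. Then the summands cancel in pairs. This is an analogue of Miyazaki's theorem that needs no fibration, and it answers the ribbon half of Baker's question for large classes of non-fibered positive knots.
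\end{abstract}
\maketitle

Baker proved that two tight fibered knots with ribbon difference are equal. He asked whether this holds for positive knots too, and whether a slice difference suffices \cite{baker}. Behind his theorem lies the following special case of a question of Gordon \cite[Question 6.1]{gordon}. Knots are oriented, and $-K$ is the reversed mirror image of $K$.

\begin{conjecture}\label{conj}
Two knots that are minimal under ribbon concordance and have ribbon difference are equal.
\end{conjecture}

For fibered knots that are minimal under homotopy ribbon concordance, this is due to Miyazaki \cite{miyazaki}; see \cite[Remark 6]{baker} and the recent treatment by Agol and Ren \cite{agolren}. These proofs begin by extending the monodromy over a handlebody \cite{cassongordon}. Much less has been published for knots with no monodromy. Lattice embeddings handle sums of two-bridge knots \cite{lisca}. A concordance class contains only finitely many positive knots \cite{bdl}, and Boninger showed that concordant positive knots have the same rational Alexander module when $|\sigma|\geq 2g-2$ \cite{boninger}.

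Write $\A(K)$ for the rational Alexander module. A knot is {\em $\Q$--anisotropic} if its Blanchfield form vanishes identically on no non-zero submodule of $\A(K)$. Let us say that a non-trivial knot satisfies {\em Gordon's conditions} if it is $\Q$--anisotropic and its commutator subgroup is residually torsion-free nilpotent. Gordon showed that such knots are minimal, using a slightly weaker form of the second condition \cite{gordon}.

The first condition holds if $\Delta_K$ is irreducible, if $K$ is a torus knot or special alternating, or if $K$ is positive with $|\sigma|\geq 2g-2$ \cite{boninger}. The second holds for fibered knots and two-bridge knots \cite{johnson}. By Mayland and Murasugi it holds for pseudoalternating knots, in particular alternating and positive knots, when the leading coefficient of $\Delta_K$ is a prime power \cite{mm,johnson}. Lemma~\ref{lem:plumb} adds another family.

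\medskip
Theorem~\ref{thm:main} below proves Conjecture~\ref{conj} for all hyperbolic knots that satisfy Gordon's conditions, and it treats any number of summands. The idea is as follows. A ribbon disk supplies a loop in the $0$--surgery that dies in the disk exterior, so the equivariant self-linking of this loop is essentially trivial. Each hyperbolic summand contributes a part of this self-linking that is spread throughout its group, as one sees in a fibered finite cover. That part can only be cancelled by a conjugate of the same group coming from another summand.

Fix knots $K_1,\dots,K_n$ whose sum bounds a ribbon disk with exterior $X$. Then $X$ is homotopy equivalent to a finite $2$--complex with the homology of a circle, $M=\bdry X$ is the $0$--surgery, and $\pi_1(M)\to\pi_1(X)$ is onto. The kernel $N$ of $\A(M)=\bigoplus\A(K_i)\to\A(X)$ satisfies $N=N^\perp$.

Cut $M$ along tori into the exteriors $M_1,\dots,M_n$ of the summands and a product $M_0$ of a planar surface with a circle. The $i$th torus carries the common meridian $t$ and the longitude $\lambda_i$ of $K_i$.

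Let $\Gamma_k$ be the quotient of $\pi_1(X)$ by the $k$th term of its rational derived series, and let $\Gamma$ be the quotient by the intersection of all the terms. These groups are locally indicable. Let $G$ be the kernel of the abelianization $\deg\colon\Gamma\to\Z$, so that $H_1(G;\Q)=\A(X)$. Let $B_j$ be the image of $\pi_1(M_j)$ in $\Gamma$.

\begin{lemma}\label{lem:inject}
If $K_i$ satisfies Gordon's conditions, then $\A(K_i)\to\A(X)$ and $\pi_1(M_i)\to\Gamma$ are injective.
\end{lemma}
\begin{proof}
This is essentially Gordon's argument. The submodule $N\cap\A(K_i)$ is isotropic, hence zero. The infinite cyclic covers of $M_i$ and $X$ have $H_2(\,\cdot\,;\Q)=0$, and therefore so do the two commutator subgroups. By Stallings' theorem \cite{stallings}, their lower central series give the free Lie algebras over $\Q$ on $\A(K_i)$ and $\A(X)$. The first Lie algebra injects in the second. Hence a non-trivial element of the commutator subgroup of $K_i$ survives in a torsion-free nilpotent quotient of the commutator subgroup of $\pi_1(X)$. Every such quotient factors through $G$.
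\end{proof}

We use the following facts about a countable locally indicable group $H$.
\begin{enumerate}
\item[(a)] The ring $\Q H$ has a Hughes-free division ring of fractions $\D(H)$, which contains $\D(B)$ for each subgroup $B$ \cite{jl}. If $B$ has finite index, then $\D(H)=\bigoplus a\D(B)$, summed over the cosets. If $H/B\cong\Z$, then $\D(H)$ lies in the field of skew Laurent series over $\D(B)$.
\item[(b)] If finitely generated locally indicable groups $H_k$ converge to $H$ as marked groups, then the rank of a fixed matrix over $\D(H_k)$ is eventually its rank over $\D(H)$. This combines the L\"uck approximation and Atiyah theorems of \cite{jl}.
\item[(c)] Choose a Conradian left order on $H$. Left multiplication by $\Q H$ on formal series with well-ordered support extends to an action of $\D(H)$ \cite{grater}. Let $\supp x$ be the support of $x\cdot1$. It is non-empty if $x\neq0$, and elements of $a\D(B)b$ are supported in $aBb$.
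\end{enumerate}

A homomorphism $\theta\colon H\to\Z$ defines a derivation $\partial_\theta$ of $\D(H)$ with $\partial_\theta h=\theta(h)h$. In (c) it is the commutator with the diagonal operator $h\mapsto\theta(h)h$, so it multiplies the coefficient of $h$ in $x\cdot 1$ by $\theta(h)$. Thus the equation
\begin{equation}\label{eq:hyper}
(\partial_{\theta_1}-c_1)\cdots(\partial_{\theta_r}-c_r)\,x=0
\end{equation}
says that $\supp x$ lies in the union of the hyperplanes $\theta_i=c_i$. In particular this property does not depend on the order.

The spaces $X$ and $M_j$ are acyclic over $\D(\Gamma_k)$ for $k\geq1$ \cite[Section 2]{cot}. By (b) they are acyclic over $\D(\Gamma)$, and so is $M$. Two $1$--cycles of $M$ in general position therefore have a linking number
\[ \lk(z,z')=\sum_{g}(S\cdot gz')\,g\ \in\ \D(\Gamma),\qquad\text{where } \bdry S=z . \]
Let $R=\bigoplus_j\D(G)t^j$. Modulo $R$, the linking number is a sesquilinear pairing on $H_1(M;R)$, a higher-order Blanchfield form as in \cite{cot,leidy}. We write $\equiv$ for congruence modulo $R$. Each element of $R$ is supported in finitely many {\em levels}, meaning level sets of $\deg$.

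\begin{lemma}\label{lem:vanish}
If $z\in H_1(M;R)$ maps to zero in $H_1(\Gamma;R)$, then $\lk(z,z)\equiv0$.
\end{lemma}
\begin{proof}
We first show that $H_1(X;R)=H_1(\Gamma;R)$. It suffices to see that a loop $p$ in $X$ that is trivial in $\Gamma$ bounds over $R$. Replace $X$ by a $2$--complex with one vertex and with $t$ as an edge. Deleting the column of $t$ from $\bdry_2$ leaves a square matrix $A$, invertible over each $\D(\Gamma_k)$.

Let $v$ be the chain carried by $p$. Since $p$ is trivial in $\Gamma_{k+1}$, we have $v=w_k\bdry_2$ over $\Q\Gamma_k$, and $w_k$ is obtained from $v$ by deleting one entry and applying $A^{-1}$. Cramer's rule for Dieudonn\'e determinants bounds the powers of $t$ in $w_k$ independently of $k$. So $v$ is a combination of a fixed finite set of rows of the matrices $t^j\bdry_2$, with coefficients in $\D(\ker(\Gamma_k\to\Z))$. This is an equality of two ranks. By (b) it persists over $\D(G)$.

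Hence $z$ bounds a chain in $X$ with coefficients in $R$. As $H_2(X;\D(\Gamma))=0$, the linking number is the intersection number of two such chains, which lies in $R$.
\end{proof}

Now suppose that $K_1$ is hyperbolic and satisfies Gordon's conditions. Put $E=M_1$ and $\pi=\pi_1(E)=B_1$. By tameness and the work of Agol and Wise \cite{agol,wise}, as collected in \cite{afw}, the following hold.
\begin{itemize}
\item Some normal subgroup $\pi_0$ of finite index is the group of a fibered cover.
\item Each finitely generated subgroup is a virtual fiber or a virtual retract.
\item Each non-trivial element has a power that is non-zero in the rational homology of a finite-index subgroup.
\end{itemize}
For a normal subgroup $\pi'$ of finite index, write $x\in\D(\pi)$ as $\sum a\,x_a$ with $x_a\in\D(\pi')$. Call $x$ {\em sparse} if, for some such $\pi'$, some $x_a$ satisfies an equation~\eqref{eq:hyper} in which every $\theta_i\colon\pi'\to\Z$ is non-zero. This property persists when $\pi'$ is made smaller, and when an element of $R\cap\D(\pi)$ is added to $x$.

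\begin{lemma}\label{lem:sparse}
Let $x\in\D(\pi)$ and fix a Conradian order. Then $x$ is sparse if, outside finitely many levels, $\supp x$ lies in either
\begin{enumerate}
\item finitely many left cosets of finitely generated subgroups of infinite index, or
\item a single proper subgroup $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Applying operators $\partial_{\deg}-c$ deletes the exceptional levels, so we may ignore them.

For (1), let $P$ be one of the subgroups. We need a finite-index subgroup $\pi'$ and a non-zero $\theta\colon\pi'\to\Z$ that vanishes on $P\cap\pi'$. If $P$ is a virtual fiber, take the fibration. Otherwise let $r$ be a virtual retraction onto $P$, and pick $\gamma\neq1$ in its kernel. Choose $\pi'$ so that a power of $\gamma$ is non-zero in $H_1(\pi';\Q)$. After we replace $\pi'$ by $\pi'\cap r^{-1}(\pi')$, the map $r$ retracts $\pi'$ onto $P\cap\pi'$ and is not injective on rational homology. So $\theta$ exists. Now pass to one normal subgroup $\pi'$ that works for all the subgroups at once.

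For (2), if $P$ has finite index, then $x_a=0$ for $\pi'\subset P$ and $a\notin P$. So let $P$ have infinite index, and exhaust it by finitely generated subgroups $P_k$. The doubles $\pi*_{P_k}\pi$ converge to $\pi*_P\pi$. Each double folds onto $\pi$ with free kernel. It is therefore locally indicable, with a Conradian order extending the given order on both copies of $\pi$.

Let $x_1,x_2$ be the two copies of $x$. In $\D(\pi*_P\pi)$ we have $x_1\cdot1=x_2\cdot1$, so $x_1=x_2$. Like every element of a division closure, $x$ has the form $uW^{-1}v$ for matrices $u,W,v$ over $\Q\pi$. The equation $x_1=x_2$ is then a rank condition on a block matrix, so by (b) it holds in $\D(\pi*_{P_k}\pi)$ for some $k$. It follows that $\supp x$ lies in the intersection $P_k$ of the two copies of $\pi$, and (1) applies.
\end{proof}

Let $c$ be a based loop representing a non-trivial element of $G$, and let $[c]$ be the $1$--chain it carries. The chain $e(c)=(c-1)^{-1}[c]$ has coefficients in $R$, and its boundary is the base point. When $(c-1)^{-1}$ is expanded as a geometric series, $e(c)$ becomes a ray of lifts of $c$. Let $\widetilde E$ be the universal cover of $E$. A {\em thread} is a cycle in $E$ of one of two kinds:
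\begin{enumerate}
\item[(A)] a finite sum of proper arcs in $\widetilde E$, non-zero in $H_1(\widetilde E,\bdry\widetilde E;\Q)$, closed up in the boundary by translates of $e(\lambda_1)$;
\item[(B)] $e(c_1)-e(c_2)$, where $c_1,c_2\in[\pi_0,\pi_0]$ are non-commuting loxodromic elements.
\end{enumerate}
The self-linking of a thread can be computed in $E$, so it lies in $\D(\pi)$.

\begin{lemma}\label{lem:thread}
If $z$ is a thread, then $\lk(z,z)$ is not sparse.
\end{lemma}
\begin{proof}
Suppose that the component of $\lk(z,z)$ on $a\pi'$ satisfies~\eqref{eq:hyper}. This component is the linking number $y$ of $z_1=a^{-1}z$ and $z_2=z$, computed in the cover with group $\pi'$. We may assume $\pi'\subset\pi_0$, so this cover has a fibration $\phi\colon\pi'\to\Z$ with pseudo-Anosov monodromy on a fiber $\Sigma$.

Note that $e(c)=e(c^m)$. Shrinking $\pi'$ again, we find $\vartheta\colon\pi'\to\Z$ that is non-zero on powers of the finitely many elements $c$ used to close up $z_1$ and $z_2$. Expand in iterated Laurent series, first with respect to $\phi$ and then with respect to $\vartheta$. The closing chains become periodic rays.

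Write $\widetilde E=\widetilde\Sigma\times\R$, with the suspension flow vertical, and let $S_\infty$ be the circle at infinity for a finite-area metric on the interior of $\Sigma$. Each $z_i$ determines a non-zero finitely supported function $Z_i\colon S_\infty\to\Q$ of total weight zero. In case (A) it records the cusps at which the arcs end. In case (B) it records the limit points of the two rays. Let $\langle Z_1,Z_2\rangle$ be the intersection number of chains of geodesics bounded by two such functions with disjoint supports.

We claim that the coefficient of $g$ in $y$ is $\pm\langle Z_1,gZ_2\rangle$ whenever $\phi(g)$ is large and the supports are disjoint. In case (B), the cycles have bounded height, $z_1$ bounds its upward flow, and this meets $gz_2$ above the crossings of their projections to $\widetilde\Sigma$. In case (A), $z_1$ bounds the upward flow of its arcs together with a chain in $\bdry\widetilde E$, because the boundary tori are acyclic. Push the rays of $z_2$ slightly into a flow-invariant collar of the boundary. The rays of $gz_2$ then miss this $2$--chain, as they lie at other cusps. Again only crossings of the projections contribute, which proves the claim.

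Say that a regular leaf of the lifted stable or unstable foliation {\em splits} $Z_i$ if its ends miss the support and the weight on each side is non-zero. Each foliation has an interval of leaves that split $Z_i$. In case (B), use leaves crossing the axis of a closing element far along the ray. In case (A), distinct cusps give distinct points of the tree dual to the foliation, since there are no saddle connections. Use the leaves that cut off an extreme point of their convex hull. Periodic points are dense, so we may choose these leaves through regular periodic points.

Let $o\in\widetilde\Sigma$ be a regular periodic point, and let $\gamma\in\pi'$ fix $o$ and its four half-leaves, with $\phi(\gamma)>0$. Name the foliations so that the ends of the unstable leaf $\ell^u(o)$ attract under $\gamma$ and the ends of $\ell^s(o)$ repel. These are the only fixed points on $S_\infty$ \cite{cb}. If $\ell^s(o)$ splits a function $Z$, then $\gamma^mZ$ converges to opposite non-zero weights at the two ends of $\ell^u(o)$. So any regular stable leaf crossing $\ell^u(o)$ splits $\gamma^mZ$ for all large $m$. Since leaves are dense in $\Sigma$, every regular periodic orbit has a lift whose stable leaf crosses $\ell^u(o)$.

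Each $\theta_i$ is non-zero on some regular periodic orbit. Otherwise it would vanish on all homology directions of the flow, and the fibered cone would contain the line $\phi+\R\theta_i$ \cite{fried}. That is impossible in a hyperbolic manifold.

We can therefore choose regular periodic points $o_1,\dots,o_s$, with elements $\gamma_1,\dots,\gamma_s$ as above, and $h\in\pi'$ such that:
\begin{itemize}
\item $\ell^s(o_1)$ splits $Z_2$, and $\ell^u(o_s)$ splits $h^{-1}Z_1$;
\item $\ell^s(o_{j+1})$ crosses $\ell^u(o_j)$ for each $j<s$;
\item each $\theta_i$ is non-zero on some $\gamma_j$.
\end{itemize}
Put $g=h\gamma_s^{m_s}\cdots\gamma_1^{m_1}$, with each $m_j$ sufficiently large in terms of the earlier ones. Then $\langle Z_1,gZ_2\rangle\neq0$, so $g$ appears in $y$ and $\prod(\theta_i(g)-c_i)=0$. But this product is a non-zero polynomial in $m_1,\dots,m_s$, and it cannot vanish on all these choices.
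\end{proof}

\begin{lemma}\label{lem:conj}
Let $K_1$ be hyperbolic and satisfy Gordon's conditions, and suppose that every $\lambda_i$ is non-trivial in $\Gamma$.
\begin{enumerate}
\item If $\pi\cap gB_jg^{-1}$ is non-abelian, then $\pi\subset gB_jg^{-1}$. If moreover $j=1$, then $g\in\pi$.
\item There are $j\geq2$ and $g\in\Gamma$ with $\pi\subset gB_jg^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a Conradian order on $\Gamma$. Each $\lambda_i-1$ is a unit of $R$, so the tori are acyclic over $R$, and $H_1(M;R)$ is the orthogonal sum of the $H_1(M_j;R)$. Linking numbers of cycles in $M_j$ with coefficients in $R\cap\D(B_j)$ lie in $\D(B_j)$.

(1) We may assume $g\notin\pi$ if $j=1$. The group $P=\pi\cap gB_jg^{-1}$ is a non-elementary Kleinian group, so it contains non-commuting loxodromic elements $c_1,c_2\in[\pi_0,\pi_0]$. Choose loops $c_i'$ in $M_j$ representing $g^{-1}c_ig$, and set
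\[ z=e(c_1)-e(c_2),\qquad z'=e(c_1')-e(c_2'). \]
In the homology of $\Gamma$ relative to the base point we have $e(c_i)=g\,e(c_i')-[g]$. Thus $z-gz'$ vanishes in $H_1(\Gamma;R)$, and Lemma~\ref{lem:vanish} gives
\begin{equation}\label{eq:two}
\lk(z,z)+g\lk(z',z')g^{-1}-\lk(z,z')g^{-1}-g\lk(z',z)\equiv0 .
\end{equation}
The last two terms vanish if $j\neq1$. If $j=1$, they are supported in $\pi g^{-1}$ and $g\pi$, which miss $\pi$. So outside finitely many levels, $\lk(z,z)$ is supported in $P$. Lemmas~\ref{lem:sparse} and~\ref{lem:thread} force $P=\pi$.

If $j=1$, the same argument applied to $g^{-1}$ shows that $g$ normalizes $\pi$. By Mostow rigidity, conjugation by $g$ is induced by a homeomorphism of $E$. It acts on $\A(K_1)\subset\A(X)$ as a power of $t$, so it preserves the non-zero Blanchfield form, and hence the orientation of $E$. Therefore $g\lk(z',z')g^{-1}\equiv\lk(z,z)$. Now~\eqref{eq:two} says that $2\lk(z,z)$ is supported in finitely many levels, contrary to Lemma~\ref{lem:thread}.

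(2) The projection of $N$ to $\A(K_1)$ is non-zero, for otherwise $\A(K_1)\subset N^\perp=N$. Since $\pi_1(M)\to\pi_1(X)$ is onto, $N$ is spanned by loops that are null-homotopic in $X$. Choose such a loop $\delta$ with non-zero component in $\A(K_1)$, and lift it to a closed loop in the $\Gamma$--cover of $M$.

The tori cut this loop into arcs, whose endpoints we may take to be lifts of base points. Close up the arcs with translates of the chains $e(\lambda_i)$. These chains cancel in pairs. Collecting the arcs in each lift of each $M_j$, we get a finite sum
\[ \delta=\sum_{j,k}g_{jk}z_{jk}. \]
Here $z_{jk}$ is a cycle in $M_j$ with coefficients in $R\cap\D(B_j)$, and for fixed $j$ the cosets $g_{jk}B_j$ are distinct.

The lifts of $E$ are copies of $\widetilde E$. The arcs in at least one of them are non-zero in $H_1(\widetilde E,\bdry\widetilde E;\Q)$, because together these classes determine the component of $\delta$ in $\A(K_1)$. After translating, we may assume that $g_{11}=1$ and that $z_{11}$ is a thread. By Lemma~\ref{lem:vanish},
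\[ \sum_{j,k,l}g_{jk}\lk(z_{jk},z_{jl})g_{jl}^{-1}\equiv0 . \]

The term with indices $j,k,l$ is supported in $g_{jk}B_jg_{jl}^{-1}$. This set either misses $\pi$ or meets it in a left coset of $\pi\cap g_{jl}B_jg_{jl}^{-1}$. It misses $\pi$ when $j=l=1$ and $k\neq1$. Suppose that all these subgroups with $(j,l)\neq(1,1)$ were abelian. They would then be finitely generated of infinite index, and $\lk(z_{11},z_{11})$ would be sparse by Lemma~\ref{lem:sparse}. This contradicts Lemma~\ref{lem:thread}. So by (1), $\pi\subset gB_jg^{-1}$ for some $g$ and some $j\neq1$.

Finally, $B_0$ is generated by the central element $t$ and the $\lambda_i\in G$, so $[B_0,B_0]\subset[G,G]$. If $j=0$, then $\A(K_1)$ would vanish in $\A(X)$, contrary to Lemma~\ref{lem:inject}.
\end{proof}

\begin{theorem}\label{thm:main}
Let each of $K_1,\dots,K_n$ be a torus knot or a hyperbolic knot satisfying Gordon's conditions. If $K_1\#\cdots\#K_n$ is ribbon, then the summands can be partitioned into pairs of the form $K$, $-K$.
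\end{theorem}
\begin{proof}
Discard any unknots. By Lemma~\ref{lem:inject}, $B_i=\pi_1(M_i)$ and $\lambda_i\neq1$ for all $i\geq1$. Let $K_i$ be hyperbolic. By Lemma~\ref{lem:conj}(2), $B_i\subset gB_jg^{-1}$ for some other summand $K_j$. A subgroup of a torus knot group is free or has non-trivial center, so $K_j$ is hyperbolic. Lemma~\ref{lem:conj}(1), with the roles reversed, gives $B_i=gB_jg^{-1}$.

Whenever $B_i=gB_jg^{-1}$ with $i\neq j$, conjugation by $g$ is induced by a homeomorphism $h\colon M_j\to M_i$. It preserves $\deg$, so by \cite{gl} it takes oriented meridians to oriented meridians. For $v\in\A(K_j)$ the class $h_*v-t^{\deg g}v$ lies in $N$. Since $N$ is isotropic, $h_*$ negates the Blanchfield form. Hence $h$ reverses orientation, and $K_i=-K_j$.

Three distinct summands cannot have conjugate groups, since a composition of two such homeomorphisms would be a third that preserves orientation. So the hyperbolic summands pair off as claimed. The remaining sum of torus knots is slice, and it pairs off by Litherland's theorem \cite{litherland}.
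\end{proof}

\begin{corollary}
The Slice-Ribbon Conjecture implies that every relation in the smooth concordance group among the knots of Theorem~\ref{thm:main} follows from the relations $[K]+[-K]=0$. \qed
\end{corollary}

When there are two summands, nothing need be assumed about the second. Indeed $\lambda_2=\lambda_1^{-1}$ is then non-trivial in $\Gamma$, so Lemma~\ref{lem:conj} applies. Its conclusion is the one that a ribbon concordance from $J$ to $K$ would give \cite[Lemma 3.1]{gordon}, as Gordon's question predicts.

\begin{corollary}\label{cor:one}
Let $K$ be a hyperbolic knot satisfying Gordon's conditions, and let $J$ be any knot. If $K\#-J$ is ribbon, then the group of $K$ embeds in a quotient of the group of $J$. \qed
\end{corollary}

Before turning to positive knots, we record a family with no restriction on the leading coefficient.

\begin{lemma}\label{lem:plumb}
If a hyperbolic knot bounds an iterated Murasugi sum $F$ of unknotted annuli with non-zero twisting, then its commutator subgroup is residually torsion-free nilpotent.
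\end{lemma}
\begin{proof}
The summing spheres divide the complement of $F$ into layers, one for each annulus \cite{gabai}. Each layer is $F\times I$ with a solid torus attached along an annulus. So the infinite cyclic cover is exhausted by stacks of layers $C_0=F\times I\subset C_1\subset\cdots$, where $\pi_1(C_{k+1})=\pi_1(C_k)*_{u=a^m}\langle a\rangle$ with $u\neq1$ and $m\geq1$.

The infinite cyclic cover has no second homology over any field, and the complementary regions of $C_k$ are non-compact. Hence $C_k$ has none either, and $H_1(C_k;\Z)$ is torsion-free. If $m\geq2$, then $u$ is not a proper power in $\pi_1(C_k)$, since the commutator subgroup of a hyperbolic knot contains no $\Z^2$.

Jaikin-Zapirain and Morales proved that an amalgam $U*_{u=v}V$ of parafree groups is parafree if $uv^{-1}$ is primitive in the abelianization of $U*V$ and one of $u,v$ is not a proper power \cite{jm}. So each $\pi_1(C_k)$ is parafree, and in particular residually torsion-free nilpotent. By \cite{stallings} the inclusions induce rational isomorphisms on the lower central quotients. The union is therefore residually torsion-free nilpotent as well.
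\end{proof}

\begin{corollary}\label{cor:pos}
Let $K_0$ and $K_1$ be positive knots such that $K_0\#-K_1$ is ribbon. Then $K_0=K_1$ in each of the following cases.
\begin{enumerate}
\item $K_0$ is hyperbolic and $\Q$--anisotropic, and the leading coefficient of $\Delta_{K_0}$ is a prime power.
\item Both knots are alternating, and each prime summand either has prime-power leading coefficient or bounds a Murasugi sum as in Lemma~\ref{lem:plumb}.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) A positive knot has $2\tau=2g=\deg\Delta$; see \cite{livingston,boninger}. So the Blanchfield forms of $K_0$ and $K_1$ are Witt equivalent and have the same dimension. One is anisotropic, so they are isometric. Thus both knots satisfy Gordon's conditions, and by Theorem~\ref{thm:main} it remains to show that $K_1$ is hyperbolic.

By Lemmas~\ref{lem:inject} and~\ref{lem:conj}, the group of $K_0$ embeds in that of $K_1$, preserving $\deg$ and injecting on Alexander modules. It does not split over an abelian subgroup, so it is conjugate into a JSJ piece. That piece is hyperbolic and finitely covered by the exterior of $K_0$. It therefore has one boundary torus, and it is the exterior of a knot $J$ that is either $K_1$ or a companion of $K_1$. The winding number is $\pm1$ because $\deg$ is onto. Also $\A(K_0)$ injects in $\A(J)$, so $g(J)\geq g(K_0)=g(K_1)$. By Schubert's genus formula \cite{schubert} the pattern is trivial, so $K_1$ is hyperbolic.

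(2) The prime summands are special alternating, so their symmetrized Seifert forms are definite and they are $\Q$--anisotropic. Each is hyperbolic or a torus knot \cite{menasco}, so Theorem~\ref{thm:main} applies. All the signatures have the same sign, so every pair consists of a summand of $K_0$ and a summand of $-K_1$.
\end{proof}

\begin{remark}
These results fall short of a full answer to Baker's question in two ways. First, they require a ribbon disk. The proof of Lemma~\ref{lem:conj}(2) needs the loop $\delta$, which comes from the surjectivity of $\pi_1(M)\to\pi_1(X)$. Second, Gordon's conditions are not known for all positive knots, and anisotropy can fail. In particular Theorem~\ref{thm:main} does not contain Baker's theorem.
\end{remark}

Gordon's conditions enter the proof only through the two injections of Lemma~\ref{lem:inject}. An affirmative answer to the following would therefore settle the ribbon question for all pairs of hyperbolic positive knots.

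\begin{question}
Does the conclusion of Lemma~\ref{lem:inject} hold for every positive summand of a ribbon knot?
\end{question}

We close by noting that these results reach past algebraic concordance. The pretzel knots $P(3,3,3,11,11)$ and $P(3,3,11,3,11)$, mirrored if necessary, are distinct positive alternating knots. They are positive mutants, so they are algebraically concordant and have the same double branched cover. Their Alexander polynomial has leading coefficient $2^3\cdot6^2-5^2=263$, which is prime. By Corollary~\ref{cor:pos}, their difference is not ribbon.

\end{document}
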